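\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Univ}{\mathcal{U}^*}
\newcommand{\Sym}{\mathcal{S}^*}
\newcommand{\Weyl}[1]{\mathcal{W}_{#1}}
\newcommand{\Points}{\mathcal{X}_\bullet}
\newcommand{\Vanish}{\mathcal{V}}
\newcommand{\Zeros}{\mathcal{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{A short proof of the real Nullstellensatz\\ for $2$-step nilpotent Lie algebras}
\author{Claude}
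\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Schmitt and Sch\"otz: the real ideals of the universal enveloping $^*$-algebra of a finite-dimensional $2$-step nilpotent real Lie algebra are exactly the intersections of kernels of filtered $^*$-algebra morphisms to Weyl algebras. We show that the preimage of a real ideal under the symmetrization map is a real ideal of a polynomial algebra. The theorem then follows from a single application of the classical real Nullstellensatz.
\end{abstract}

\tableofcontents

\section{Introduction}

By the real Nullstellensatz of Dubois and Risler \cite{dubois,risler}, see also \cite[Thm.~4.1.4]{bcr}, these two properties of an ideal $J$ of $\RR[x_1,\dots,x_n]$ are equivalent:
\begin{enumerate}
  \item A sum of squares $p_1^2+\dots+p_k^2$ can lie in $J$ only if $p_1,\dots,p_k\in J$.
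  \item For each polynomial $p\notin J$ there is a common zero of $J$ in $\RR^n$ at which $p$ does not vanish.
\end{enumerate}
In noncommutative versions of this result, hermitian squares $a^*a$ play the role of squares and $^*$-representations that of points. Such versions are known for matrix polynomials \cite{cimpric} and for finitely generated left ideals of free $^*$-algebras \cite{chmn}, where finite-dimensional representations suffice. Enveloping algebras in general require unbounded operators. For these, Schmitt and Sch\"otz \cite[Thm.~3.2]{ss24} proved the following, which is stated precisely as Theorem~\ref{theorem} below:

\medskip
\emph{If $\g$ is a finite-dimensional $2$-step nilpotent real Lie algebra, then the real ideals of its universal enveloping $^*$-algebra $\Univ(\g)$ are the intersections of kernels of filtered $^*$-algebra morphisms from $\Univ(\g)$ to Weyl algebras.}
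\medskip

The proof in \cite{ss24} stratifies the problem by Pfaffians of commutators. On each stratum it constructs a subalgebra of invariant elements, expands elements of $\Univ(\g)$ over this subalgebra up to powers of a Pfaffian, and applies the classical theorem to the subalgebra. The strata are then reassembled by iterated ideal quotients. The same authors recently obtained a real Nullstellensatz for all nilpotent Lie algebras \cite{ss26}, formulated with irreducible integrable $^*$-representations. That proof combines a decomposition into real prime ideals, $^*$-versions of the structure theory of enveloping algebras from \cite{dixmier}, and analyticity estimates. It also applies the classical theorem to commutative subalgebras.

Here we apply the classical theorem to the whole of $\Univ(\g)$, identified with a polynomial algebra by the symmetrization map $\sigma$. There are three steps:
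\begin{itemize}
  \item Under $\sigma$, multiplication by $X\in\g$ becomes $a\mapsto\frac12(Xa+aX)$. So the preimage $\sigma^{-1}(I)$ of an ideal $I$ is an ideal.
  \item If $I$ is real, then the Leibniz rule shows that $\sigma^{-1}(I)$ is real.
  \item Every real zero of $\sigma^{-1}(I)$ gives a morphism onto a Weyl algebra that vanishes on $I$.
\end{itemize}
No stratification, localization, prime decomposition or structure theory is needed. Besides the classical real Nullstellensatz, which is the abelian case of the theorem, we only use the Poincar\'e--Birkhoff--Witt theorem, the monomial basis and simplicity of the Weyl algebra, and the normal form of an alternating bilinear form. The first step is special to $2$-step nilpotent Lie algebras, so we do not recover the more general result of \cite{ss26}.

Several of the ingredients are well known. The identity in the first step is a variant of the fact that the Moyal anticommutator with a linear function is twice the pointwise product. Godfrey \cite{godfrey} used symmetrization to compare ideals of coadjoint orbits with primitive ideals. The morphisms in the third step are those of Kirillov's orbit method \cite{kirillov}, and we build them from a symplectic basis, as is done in \cite[Sec.~3.5]{ss24}. Formula \eqref{eq:evaluation} for these morphisms is an algebraic form of the Weyl calculus on flat orbits, see e.g.\ \cite{mr}. Passing to a highest nonvanishing derivative is a standard device for locally nilpotent derivations \cite{freudenburg}, and iterated commutators are also used in \cite[Sec.~3.4]{ss24}. What appears to be new is the second step, Proposition~\ref{proposition:real}, and the resulting direct reduction to the commutative case.

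Section~\ref{sec:preliminaries} collects definitions and textbook facts, and Section~\ref{sec:theorem} contains the proof. In Section~\ref{sec:examples}, which the proof does not depend on, we illustrate the method with the two Lie algebras that serve as examples in \cite{ss24}.

\section{Notation and preliminaries}\label{sec:preliminaries}

\subsection{\texorpdfstring{$^*$-Algebras}{*-Algebras} and real ideals}

All algebras are associative and unital, morphisms preserve the unit $\Unit$, and ideals are two-sided. A \emph{$^*$-algebra} is a complex algebra with an antilinear involution $a\mapsto a^*$ that reverses products. A \emph{$^*$-algebra morphism} is an algebra morphism that intertwines the involutions. We write $[a,b]:=ab-ba$.

\begin{definition}
An ideal $I$ of a $^*$-algebra $\mathcal A$ is \emph{real} if, for all $k\in\NN$ and $a_1,\dots,a_k\in\mathcal A$, the relation $\sum_{j=1}^k a_j^*a_j\in I$ implies $a_1,\dots,a_k\in I$.
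\end{definition}

A real ideal $I$ is stable under the involution, since $a\in I$ gives $aa^*\in I$ and hence $a^*\in I$. Intersections of real ideals are real, and so are their preimages under $^*$-algebra morphisms.

\subsection{Enveloping and symmetric \texorpdfstring{$^*$-algebras}{*-algebras}}

Let $\g$ be a real Lie algebra with basis $B_1,\dots,B_n$ and real dual space $\g^*$. We denote the universal enveloping algebra of $\g\otimes\CC$ by $\Univ(\g)$ and its symmetric algebra by $\Sym(\g)$. Both are $^*$-algebras, with the involution determined by $X^*=-X$ for $X\in\g$. Each $\xi\in\g^*$ defines a $^*$-algebra morphism
\begin{equation}
  \chi_\xi\colon\Sym(\g)\to\CC,\qquad \chi_\xi(X):=\I\,\xi(X)\quad\text{for }X\in\g .
\end{equation}
In this notation the classical real Nullstellensatz reads as follows.

\begin{lemma}\label{lemma:classical}
Let $J$ be a real ideal of $\Sym(\g)$ and $f\in\Sym(\g)\setminus J$. Then there is $\xi\in\g^*$ with $\chi_\xi(J)=\{0\}$ and $\chi_\xi(f)\neq0$.
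\end{lemma}

\begin{proof}
With $x_j:=-\I B_j$ we have $\Sym(\g)=\CC[x_1,\dots,x_n]$. The involution conjugates the coefficients, and the $\chi_\xi$ are the evaluations at the points of $\RR^n$. As $J$ is stable under the involution, $J=J_0+\I J_0$, where $J_0:=J\cap\RR[x_1,\dots,x_n]$ has the first of the two properties in the introduction. The real or the imaginary part of $f$ lies outside $J_0$, so it is nonzero at some real zero of $J_0$.
\end{proof}

The \emph{symmetrization map} $\sigma\colon\Sym(\g)\to\Univ(\g)$ is the linear map with
\begin{equation}\label{eq:sigma}
  \sigma(X_1\cdots X_m):=\frac1{m!}\sum_{\pi\in\mathfrak S_m}X_{\pi(1)}\cdots X_{\pi(m)}
  \qquad\text{for }m\in\NN_0\text{ and }X_1,\dots,X_m\in\g .
\end{equation}
Products in the argument of $\sigma$ are always taken in $\Sym(\g)$. By the Poincar\'e--Birkhoff--Witt theorem $\sigma$ is bijective \cite[Sec.~2.4]{dixmier}. For $X\in\g$ let $D_X$ be the derivation of $\Sym(\g)$ with $D_XY=[X,Y]$ for $Y\in\g$. It commutes with the involution, and one reads off from \eqref{eq:sigma} that
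\begin{equation}\label{eq:sigmaProperties}
  \sigma(X^m)=X^m,\qquad \sigma(f^*)=\sigma(f)^*,\qquad \sigma(D_Xf)=[X,\sigma(f)]
\end{equation}
for $f\in\Sym(\g)$. By polarization, the powers $X^m$ with $X\in\g$ and $m\in\NN_0$ span $\Sym(\g)$ over $\CC$.

\subsection{The Weyl algebra}

For $d\in\NN_0$, the \emph{Weyl algebra} $\Weyl d$ is the $^*$-algebra with generators $P_k=P_k^*$ and $Q_k=Q_k^*$, $1\le k\le d$, and relations
\begin{equation}
  [P_k,P_\ell]=[Q_k,Q_\ell]=0,\qquad [P_k,Q_\ell]=-\I\,\delta_{k,\ell}\Unit .
\end{equation}
In particular $\Weyl0=\CC$. The algebra $\Weyl d$ is simple, and the ordered monomials in the generators form a basis \cite[Sec.~4.6]{dixmier}. Averaging over all orderings as in \eqref{eq:sigma} defines the \emph{Weyl ordering} $w\colon\CC[p_1,\dots,p_d,q_1,\dots,q_d]\to\Weyl d$. Reordering a monomial changes it only by terms of lower degree, so $w$ is a linear bijection.

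We can therefore define a linear functional $\tau\colon\Weyl d\to\CC$ by $\tau(w(r)):=r(0)$. If $v$ is a linear combination of the $P_k$ and $Q_k$, then $v^m$ is the Weyl ordering of a homogeneous polynomial of degree $m$. Hence $\tau(v^m)=0$ for $m\geq1$. Together with $\tau(\Unit)=1$ this gives
\begin{equation}\label{eq:tau}
  \tau\bigl((c\Unit+v)^m\bigr)=c^m\qquad\text{for all }c\in\CC\text{ and }m\in\NN_0 .
\end{equation}

\begin{lemma}\label{lemma:weylReal}
The ideal $\{0\}$ of $\Weyl d$ is real.
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_k$ be polynomials, not all zero. Let $m$ be their maximal degree and $s_j$ the homogeneous part of $r_j$ of degree $m$. The homogeneous part of degree $2m$ of $w^{-1}\bigl(\sum_j w(r_j)^*w(r_j)\bigr)$ is $\sum_j\overline{s_j}\,s_j$, which does not vanish identically on $\RR^{2d}$.
\end{proof}

\section{The real Nullstellensatz for \texorpdfstring{\boldmath$2$-step}{2-step} nilpotent Lie algebras}\label{sec:theorem}

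From now on $\g$ is a finite-dimensional real Lie algebra that is \emph{$2$-step nilpotent}, i.e.\ $[[\g,\g],\g]=\{0\}$. The following notions are those of \cite{ss24}.

\begin{definition}
A $^*$-algebra morphism $\Phi\colon\Univ(\g)\to\Weyl d$ is \emph{filtered} if it maps $\g$ into the linear span of $\Unit,P_1,\dots,P_d,Q_1,\dots,Q_d$. Let $\Points$ be the set of all such morphisms, for all $d\in\NN_0$. For an ideal $I$ of $\Univ(\g)$ and a subset $T$ of $\Points$ put
\begin{equation}
  \Zeros(I):=\{\,\Phi\in\Points\mid I\subseteq\ker\Phi\,\}
  \qquad\text{and}\qquad
  \Vanish(T):=\bigcap_{\Phi\in T}\ker\Phi ,
\end{equation}
with $\Vanish(\emptyset):=\Univ(\g)$.
\end{definition}

\begin{theorem}[Schmitt--Sch\"otz]\label{theorem}
For every ideal $I$ of $\Univ(\g)$, these two conditions are equivalent:
\begin{enumerate}
  \item[(i)] $I$ is real.
  \item[(ii)] $I=\Vanish(\Zeros(I))$.
\end{enumerate}
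\end{theorem}

\noindent\emph{Start of proof.}
By Lemma~\ref{lemma:weylReal} the kernel of each $\Phi\in\Points$ is real, so (ii) implies (i). The inclusion $I\subseteq\Vanish(\Zeros(I))$ holds by definition. It remains to find, for real $I$ and $a\notin I$, some $\Phi\in\Zeros(I)$ with $\Phi(a)\ne0$. This is done in Section~\ref{sec:completion}, after the three steps announced in the introduction.

\subsection{Symmetrization and ideals}

\begin{proposition}\label{proposition:ideal}
Let $I$ be an ideal of $\Univ(\g)$. Then $J:=\sigma^{-1}(I)$ is an ideal of $\Sym(\g)$, and $D_XJ\subseteq J$ for all $X\in\g$. If $h\in\Sym(\g)$ satisfies $D_Xh\in J$ for all $X\in\g$, then
\begin{equation}\label{eq:multiplicative}
  \sigma(fh)\equiv\sigma(f)\,\sigma(h)\pmod I\qquad\text{for all }f\in\Sym(\g).
\end{equation}
\end{proposition}

\begin{proof}
For $X\in\g$ consider the linear operator $M_X(a):=\frac12(Xa+aX)$ on $\Univ(\g)$. These operators commute, because $[X,Y]$ is central for $X,Y\in\g$ and therefore
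\[
  M_XM_Y(a)-M_YM_X(a)=\tfrac14\bigl[[X,Y],a\bigr]=0 .
\]
So $X\mapsto M_X$ extends to an algebra morphism $f\mapsto M_f$ from $\Sym(\g)$ to the linear operators on $\Univ(\g)$. The linear maps $f\mapsto M_f(\Unit)$ and $\sigma$ agree on all powers $X^m$, so they are equal. Thus
\begin{equation}\label{eq:anticommutator}
  \sigma(Xf)=\tfrac12\bigl(X\sigma(f)+\sigma(f)X\bigr)\qquad\text{for all }X\in\g\text{ and }f\in\Sym(\g).
\end{equation}
This shows that $XJ\subseteq J$ for all $X\in\g$, so $J$ is an ideal. The inclusion $D_XJ\subseteq J$ follows from \eqref{eq:sigmaProperties}.

The assumption on $h$ says that $\sigma(h)$ commutes with $\g$ modulo $I$. Now \eqref{eq:multiplicative} is linear in $f$ and true for $f=\Unit$. If it is true for $f$, then it is true for $Xf$, since by \eqref{eq:anticommutator}, modulo $I$,
\[
  \sigma(Xfh)\equiv\tfrac12\bigl(X\sigma(f)\sigma(h)+\sigma(f)\sigma(h)X\bigr)
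  \equiv\tfrac12\bigl(X\sigma(f)+\sigma(f)X\bigr)\sigma(h)=\sigma(Xf)\,\sigma(h). \qedhere
\]
\end{proof}

\subsection{Symmetrization and real ideals}

\begin{proposition}\label{proposition:real}
If $I$ is a real ideal of $\Univ(\g)$, then $J:=\sigma^{-1}(I)$ is a real ideal of $\Sym(\g)$.
\end{proposition}

\begin{proof}
The ideal $J$ is stable under the involution because $I$ is. Call a tuple $(f_1,\dots,f_k)$ in $\Sym(\g)$ \emph{bad} if $\sum_jf_j^*f_j\in J$ although not all $f_j$ lie in $J$. Suppose that a bad tuple exists.

Let $X\in\g$. As $D_X^2$ vanishes on $\g$, each element of $\Sym(\g)$ is annihilated by some power of $D_X$. So there is a largest $m\in\NN_0$ for which not all $D_X^mf_j$ lie in $J$. By the Leibniz rule,
\[
  D_X^{2m}\sum_{j=1}^kf_j^*f_j
  =\sum_{j=1}^k\sum_{\ell=0}^{2m}\binom{2m}{\ell}\bigl(D_X^\ell f_j\bigr)^*\bigl(D_X^{2m-\ell}f_j\bigr)
  \equiv\binom{2m}{m}\sum_{j=1}^k\bigl(D_X^mf_j\bigr)^*\bigl(D_X^mf_j\bigr)
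\]
modulo $J$, because each term with $\ell\neq m$ contains a derivative of order greater than $m$. The left-hand side lies in $J$. Hence $(D_X^mf_1,\dots,D_X^mf_k)$ is again bad, and $D_X$ maps its entries into $J$.

For $Y\in\g$ the derivations $D_X$ and $D_Y$ commute, since their commutator is a derivation that vanishes on $\g$. So if $D_Y$ maps the entries of the old tuple into $J$, it does the same for the new tuple. Carrying out the replacement successively for $X=B_1,\dots,B_n$, we arrive at a bad tuple $(h_1,\dots,h_k)$ with $D_Xh_j\in J$ for all $j$ and all $X\in\g$. By \eqref{eq:multiplicative},
\[
  \sum_{j=1}^k\sigma(h_j)^*\sigma(h_j)\equiv\sigma\Bigl(\sum_{j=1}^kh_j^*h_j\Bigr)\equiv0\pmod I .
\]
As $I$ is real, all $\sigma(h_j)$ lie in $I$. So all $h_j$ lie in $J$, a contradiction.
\end{proof}

\subsection{Filtered morphisms from real points}

\begin{proposition}\label{proposition:morphism}
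For every $\xi\in\g^*$ there are $d\in\NN_0$ and a surjective filtered $^*$-algebra morphism $\Phi_\xi\colon\Univ(\g)\to\Weyl d$ such that
\begin{equation}\label{eq:evaluation}
  \tau\circ\Phi_\xi\circ\sigma=\chi_\xi .
\end{equation}
\end{proposition}

\begin{proof}
The radical $\mathfrak r$ of the alternating form $\omega(X,Y):=\xi([X,Y])$ on $\g$ contains $[\g,\g]$. Choose a symplectic basis $X_1,\dots,X_d,Y_1,\dots,Y_d$ of a complement of $\mathfrak r$, so that $\omega(X_k,Y_\ell)=\delta_{k,\ell}$ and $\omega(X_k,X_\ell)=\omega(Y_k,Y_\ell)=0$. Define the $\RR$-linear map $v\colon\g\to\Weyl d$ by $v(X_k):=P_k$, $v(Y_k):=Q_k$ and $v|_{\mathfrak r}:=0$. Then $[v(X),v(Y)]=-\I\,\omega(X,Y)\Unit$ and $v([X,Y])=0$ for all $X,Y\in\g$. Therefore
\[
  \phi(X):=\I\,\xi(X)\Unit+\I\,v(X)
\]
satisfies $\phi(X)^*=-\phi(X)$ and $[\phi(X),\phi(Y)]=\I\,\xi([X,Y])\Unit=\phi([X,Y])$. By the universal property of $\Univ(\g)$, $\phi$ extends to a filtered $^*$-algebra morphism $\Phi_\xi$. Its image contains $\Unit$ and hence all $P_k$ and $Q_k$, so it is surjective. By \eqref{eq:tau}, both sides of \eqref{eq:evaluation} map $X^m$ to $(\I\,\xi(X))^m$, and these powers span $\Sym(\g)$.
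\end{proof}

\subsection{Proof of the main theorem}\label{sec:completion}

\begin{proof}[Completion of proof of Theorem~\ref{theorem}]
Let $I$ be real and $a\in\Univ(\g)\setminus I$. By Proposition~\ref{proposition:real} and Lemma~\ref{lemma:classical} there is $\xi\in\g^*$ such that $\chi_\xi$ vanishes on $\sigma^{-1}(I)$ but not at $\sigma^{-1}(a)$. By \eqref{eq:evaluation} this means
\[
  \tau\bigl(\Phi_\xi(I)\bigr)=\{0\}\qquad\text{and}\qquad\tau\bigl(\Phi_\xi(a)\bigr)\neq0 .
\]
Since $\Phi_\xi$ is surjective, $\Phi_\xi(I)$ is an ideal of the simple algebra $\Weyl d$. It does not contain $\Unit$, because $\tau(\Unit)=1$, so it is zero. Thus $\Phi_\xi\in\Zeros(I)$ and $\Phi_\xi(a)\neq0$.
\end{proof}

As a by-product, the argument identifies the real radical of an arbitrary ideal of $\Univ(\g)$ with a commutative real radical.

\begin{corollary}\label{corollary:radical}
Let $I$ be any ideal of $\Univ(\g)$, and let $N$ be the set of all $\xi\in\g^*$ for which $\chi_\xi$ vanishes on $\sigma^{-1}(I)$. Then the smallest real ideal containing $I$ is
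\begin{equation}\label{eq:radical}
  \Vanish(\Zeros(I))=\sigma\bigl(\{\,f\in\Sym(\g)\mid\chi_\xi(f)=0\text{ for all }\xi\in N\,\}\bigr).
\end{equation}
In particular, $I$ is real if and only if $\sigma^{-1}(I)$ is real.
\end{corollary}

\begin{proof}
The ideal $I':=\Vanish(\Zeros(I))$ is real and contains $I$. By Theorem~\ref{theorem} it lies in every real ideal that contains $I$. For $\xi\in N$, simplicity of the Weyl algebra gives $\Phi_\xi\in\Zeros(I)$ as above, so \eqref{eq:evaluation} yields the inclusion $\subseteq$ in \eqref{eq:radical}. If $\sigma(f)\notin I'$, then Proposition~\ref{proposition:real} and Lemma~\ref{lemma:classical}, applied to $I'$, provide $\xi\in N$ with $\chi_\xi(f)\ne0$. This proves $\supseteq$. Finally, if $\sigma^{-1}(I)$ is real, then $I'=I$ by \eqref{eq:radical} and Lemma~\ref{lemma:classical}, so $I$ is real. The converse is Proposition~\ref{proposition:real}.
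\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Heisenberg Lie algebra}

Let $\mathfrak h$ have the basis $X,Y,Z$, with $[X,Y]=Z$ central. The element $f:=XY$ of $\Sym(\mathfrak h)$ satisfies $f^*=f$, and $H:=\sigma(f)=\frac12(XY+YX)$. Two applications of \eqref{eq:anticommutator} give
\begin{equation}
  \sigma(f^*f)=H^*H-\tfrac14Z^*Z .
\end{equation}
Because of the minus sign, realness of an ideal $I$ containing $\sigma(f^*f)$ does not directly yield $H\in I$. This is why the proof of Proposition~\ref{proposition:real} differentiates first. Here $D_Y^2D_X^2(f^*f)=4Z^4$, so $Z^4\in I$. Realness now gives $Z\in I$, hence $H^*H\in I$, and finally $H\in I$.

\subsection{The free \texorpdfstring{\boldmath$2$-step}{2-step} nilpotent Lie algebra on three generators}

Let $\mathfrak f_3$ have the basis $B_1,B_2,B_3,C_1,C_2,C_3$, where $C_3=[B_1,B_2]$, $C_1=[B_2,B_3]$ and $C_2=[B_3,B_1]$ are central. Write $\xi\in\mathfrak f_3^*$ as $(b,c)\in\RR^3\times\RR^3$ with $b_j=\xi(B_j)$ and $c_j=\xi(C_j)$. Then $\Phi_\xi$ maps onto $\Weyl1$ if $c\neq0$ and onto $\Weyl0$ if $c=0$. The four cases treated in \cite[Sec.~4.2]{ss24} need not be distinguished here, because a symplectic basis is chosen only after the point $\xi$ has been found.

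The element $e:=B_1C_1+B_2C_2+B_3C_3$ of $\Sym(\mathfrak f_3)$ is annihilated by all $D_X$, and $E:=\sigma(e)$ is the central element considered there. For $t\in\RR$, let $I_t$ be the ideal generated by $E-t\Unit$. Formula \eqref{eq:multiplicative} for the zero ideal shows that $\sigma^{-1}(I_t)$ is generated by $e-t\Unit$, which is the polynomial $-(b\cdot c+t)$ on $\RR^6$. This polynomial is irreducible and changes sign, and every such polynomial generates a real ideal \cite[Thm.~4.5.1]{bcr}. By Corollary~\ref{corollary:radical}, $I_t$ is therefore real for every $t\in\RR$.

\end{document}
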